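\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\co}{\overline{\operatorname{co}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\begin{document}

\title[Hausdorff isometries via unique midpoints]{Surjective Hausdorff isometries of convex hyperspaces: a short proof via unique midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a real Banach space $X$, let $\cC(X)$ be the space of its nonempty bounded closed convex subsets with the Hausdorff metric. Cheng, He, Liu and Zheng recently showed that every surjective isometry $F:\cC(X)\to\cC(Y)$ has the form $F(A)=T[A]$ for a surjective affine isometry $T:X\to Y$. We give a short proof of their theorem. It rests on an explicit formula for a second metric midpoint of two convex sets, one of which has a ball as a Minkowski summand. The only external result used is the Hahn--Banach theorem. Neither completeness nor the Mazur--Ulam theorem is needed.
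\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam \cite{MazurUlam1932}, the metric of a real normed space determines its affine structure. The set-valued form of this question replaces points by convex sets and the norm by the Hausdorff metric. One then asks whether a surjective isometry of such hyperspaces has to come from a map of points.

The earliest answers concern finite dimensions. In 1975, Schneider \cite{Schneider1975} showed that the surjective isometries of the space of nonempty compact convex subsets of Euclidean space come from rigid motions. In 1980, Gruber and Lettl \cite{GruberLettl1980} described the nonsurjective isometries as well. Foertsch \cite{Foertsch2004} extended Schneider's theorem to a class of proper geodesic spaces, by an argument that compares two midpoint constructions in the hyperspace. The related problem of deciding when two convex bodies are joined by a unique metric segment was solved by Schneider \cite{Schneider1981} in Euclidean spaces, and by Bogdewicz and Grzybowski \cite{BogdewiczGrzybowski2009} in normed planes.

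In infinite dimensions, representation theorems under smoothness or convexity hypotheses on the norm were obtained by Zhou, Zhang and Liu \cite{ZhouZhangLiu2018} and by Cheng and Zheng \cite{ChengZheng2021,ChengZheng2022}. In September 2026, Cheng, He, Liu and Zheng \cite{CHLZ2026} settled the problem for bounded closed convex sets in arbitrary Banach spaces. Theirs is the only earlier proof in this generality that we know of.

The purpose of this paper is to give a simpler one. For a real normed space $X$, write $\cC(X)$ for the metric space of nonempty bounded closed convex subsets of $X$, and $\cK(X)$ for the set of its compact members. As in \cite{CHLZ2026}, we show that the isometry respects outer parallel bodies, hence inclusion, hence points. The difficulty lies in the first step. There it is handled by proving that rays of parallel bodies have affine images, that the direction of each image belongs to the closed cone of support functions, that all these directions agree, and that the common direction is an extreme point of the unit ball of the vector lattice spanned by the cone \cite[Sections~2--4]{CHLZ2026}.

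We need none of these statements, and work with one pair of sets at a time. Let $B_X$ be the closed unit ball and $\oplus$ the closed Minkowski sum. If $K=K_0\oplus rB_X$ with $r>0$, and $L$ is at distance $2t$ from $K$, then both
\begin{equation}\label{eq:two-midpoints}
\frac{K\oplus L}{2}
\qquad\text{and}\qquad
\frac{tK_0\oplus tL\oplus r\,\co(K\cup L)}{2t+r}
\end{equation}
are metric midpoints of $K$ and $L$. They coincide only if the support functions of $K$ and $L$ differ by $\pm2t$ at every point of the dual sphere. This observation, together with the density of the sets $K_0\oplus rB_X$, is the new ingredient.

Several other ingredients come from \cite{CHLZ2026}: the uniqueness of midpoints between parallel bodies, the use of connectedness and of a width obstruction to fix a sign, and the passage from parallel bodies to inclusion and to singletons. Moreover, the second set in \eqref{eq:two-midpoints} realizes, for a single pair, the perturbation that is applied to the common direction in \cite[Lemma~4.3]{CHLZ2026}. Everything we use is proved below.

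Since completeness plays no role, we state the theorem for normed spaces.

\begin{mainthm}[Cheng, He, Liu and Zheng \cite{CHLZ2026}]
Suppose that $X$ and $Y$ are real normed spaces and that $F$ is a Hausdorff isometry of $\cC(X)$ onto $\cC(Y)$. Then there is a surjective affine isometry $T:X\to Y$ such that
\begin{equation}\label{eq:main}
F(A)=T[A]:=\{T(x):x\in A\}\qquad(A\in\cC(X)).
\end{equation}
In particular, $F(\{x\})=\{T(x)\}$ for all $x\in X$, both $F$ and $F^{-1}$ preserve singletons and inclusion, and $F(\cK(X))=\cK(Y)$.
\end{mainthm}

Section~2 fixes the notation. Section~3 contains the midpoint lemma, and Section~4 applies it to parallel bodies. Inclusion is treated in Section~5, and the Main Theorem is deduced in Section~6.

\section{Preliminaries}

The space $\cC(X)$ has only one element exactly when $X=\{0\}$. The Main Theorem is trivial in that case, so we take all spaces to be nonzero. We put $A\oplus C=\overline{A+C}$ and write $\co$ for the closed convex hull. We say that $K\in\cC(X)$ \emph{has a ball summand} if $K=K_0\oplus rB_X$ for some $K_0\in\cC(X)$ and $r>0$.

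The support function of $A\in\cC(X)$ will always be considered on the dual unit sphere only:
\[
\sigma_A(x^*)=\sup_{a\in A}x^*(a)\qquad(x^*\in S_{X^*}).
\]
It is bounded and Lipschitz, because $A$ is bounded. From the definition, $\sigma_{B_X}\equiv1$ and
\begin{equation}\label{eq:rules}
\sigma_{A\oplus C}=\sigma_A+\sigma_C,\qquad
\sigma_{tA}=t\sigma_A,\qquad
\sigma_{\co(A\cup C)}=\max(\sigma_A,\sigma_C)
\end{equation}
for $A,C\in\cC(X)$ and $t\ge0$. By the Hahn--Banach theorem, a point outside a closed convex set is strictly separated from it by a continuous linear functional. Hence
\begin{equation}\label{eq:order}
A\subseteq C\quad\Longleftrightarrow\quad\sigma_A\le\sigma_C,
\end{equation}
and in particular $\sigma_A$ determines $A$. The Hausdorff distance $\dH(A,C)$ is the least $t\ge0$ for which $A\subseteq C\oplus tB_X$ and $C\subseteq A\oplus tB_X$. So \eqref{eq:rules} and \eqref{eq:order} give the classical formula
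\begin{equation}\label{eq:distance}
\dH(A,C)=\sup_{S_{X^*}}\abs{\sigma_A-\sigma_C}.
\end{equation}

\section{Uniqueness of metric midpoints}

A set $M\in\cC(X)$ is a \emph{midpoint} of $K,L\in\cC(X)$ if its distance from each of them is at most (and hence equal to) $\frac12\dH(K,L)$. A surjective isometry maps the midpoints of a pair bijectively onto those of the image pair.

\begin{lemma}[Midpoint criterion]\label{lem:midpoint}
Let $K,L\in\cC(X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $\frac12(K\oplus L)$ is a midpoint of $K$ and $L$.
\item If $\abs{\sigma_K-\sigma_L}$ is constant, there is no other midpoint.
\item If there is no other midpoint and $K$ has a ball summand, then $\abs{\sigma_K-\sigma_L}$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dH(K,L)=2t$, and put
\[
p=\max(\sigma_K,\sigma_L)-t,\qquad
m=\tfrac12(\sigma_K+\sigma_L),\qquad
q=\min(\sigma_K,\sigma_L)+t.
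\]
By \eqref{eq:distance}, a set $M\in\cC(X)$ is a midpoint if and only if $p\le\sigma_M\le q$. Also,
\begin{equation}\label{eq:gap}
m-p=q-m=t-\tfrac12\abs{\sigma_K-\sigma_L}\ge0.
\end{equation}
This proves (a). If $\abs{\sigma_K-\sigma_L}$ is constant, its value is $2t$, so $p=m=q$. This proves (b).

For (c), write $K=K_0\oplus rB_X$ with $r>0$, and let
\[
M=\frac{tK_0\oplus tL\oplus r\,\co(K\cup L)}{2t+r}\in\cC(X).
\]
By \eqref{eq:rules},
\[
\sigma_M=\frac{t(\sigma_K-r)+t\sigma_L+r\max(\sigma_K,\sigma_L)}{2t+r}
=\frac{2t\,m+r\,p}{2t+r}.
\]
This function lies between $p$ and $m$, so $M$ is a midpoint. Uniqueness forces $\sigma_M=m$, and therefore $p=m$, as $r>0$. By \eqref{eq:gap}, $\abs{\sigma_K-\sigma_L}\equiv2t$.
\end{proof}

The ball summand cannot be omitted in (c), as two distinct singletons in the Euclidean plane show.

\section{Rigidity of large parallel bodies}

From now on, $F:\cC(X)\to\cC(Y)$ is a surjective isometry.

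\begin{proposition}[Preservation of large parallel bodies]\label{prop:parallel}
If $A\in\cC(X)$ and $s>\diam A$, then
\[
F(A\oplus sB_X)=F(A)\oplus sB_Y.
\]
\end{proposition}

\begin{proof}
Put $K=F(A)$, $L=F(A\oplus sB_X)$ and $v=\sigma_K-\sigma_L$. We have to show that $v\equiv-s$.

Assume first that $K$ has a ball summand. By Lemma~\ref{lem:midpoint}(b), the sets $A$ and $A\oplus sB_X$ have a unique midpoint, and hence so do $K$ and $L$. Since $\dH(K,L)=s$, Lemma~\ref{lem:midpoint}(c) gives $\abs{v}\equiv s$.

Suppose that $v\not\equiv-s$. Then $v=\sigma_D$ for some $D\in\cC(Y)$. Indeed, if $v\equiv s$, take $D=sB_Y$. Otherwise the continuous function $v$ has range $\{-s,s\}$, so $S_{Y^*}$ is disconnected and $\dim Y=1$. In that case $v$ is an odd function on the two-point sphere, and so is the support function of a singleton.

The sets $L$ and $K\oplus D$ have support functions $\sigma_K-v$ and $\sigma_K+v$. By Lemma~\ref{lem:midpoint}(b), their only midpoint is $K$. Hence $A$ is the only midpoint of $A\oplus sB_X$ and $A':=F^{-1}(K\oplus D)$, and Lemma~\ref{lem:midpoint}(a) yields
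\[
2\sigma_A=(\sigma_A+s)+\sigma_{A'}.
\]
Thus $A=A'\oplus sB_X$, which contradicts $\diam A<s$. Therefore $v\equiv-s$.

For arbitrary $K$, let $A_r=F^{-1}(K\oplus rB_Y)$, where $r>0$. Then $\dH(A_r,A)=r$, so $\diam A_r\le\diam A+2r<s$ for small $r$. By the case already proved,
\[
F(A_r\oplus sB_X)=K\oplus(r+s)B_Y.
\]
The left side is at distance $r$ from $L$, and the right side is at distance $r$ from $K\oplus sB_Y$. Letting $r\to0$ gives $L=K\oplus sB_Y$.
\end{proof}

\section{Preservation of the inclusion order}

The following argument is that of \cite[Section~5]{CHLZ2026}, which requires only large radii.

\begin{proposition}[Preservation of inclusion]\label{prop:order}
For $A,C\in\cC(X)$, we have $A\subseteq C$ if and only if $F(A)\subseteq F(C)$.
\end{proposition}

\begin{proof}
Take $s>\max\{\diam A,\dH(A,C)\}$. Then $\sigma_A+s-\sigma_C\ge0$, and likewise $\sigma_{F(A)}+s-\sigma_{F(C)}\ge0$. So \eqref{eq:distance} gives
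\begin{align*}
\dH(A\oplus sB_X,C)&=s+\sup(\sigma_A-\sigma_C),\\
\dH(F(A)\oplus sB_Y,F(C))&=s+\sup(\sigma_{F(A)}-\sigma_{F(C)}).
\end{align*}
The left sides agree by Proposition~\ref{prop:parallel}. Hence the two suprema agree, and \eqref{eq:order} finishes the proof.
\end{proof}

\section{Proof of the main theorem and a consequence}

\begin{proof}[Proof of the Main Theorem]
Singletons are precisely the minimal members of $\cC(X)$ and of $\cC(Y)$ under inclusion. By Proposition~\ref{prop:order}, there is therefore a bijection $T:X\to Y$ with $F(\{x\})=\{T(x)\}$. It is an isometry, because $\dH(\{x\},\{z\})=\norm{x-z}$. The same proposition, applied to $\{x\}$ and $A$, shows that $x\in A$ if and only if $T(x)\in F(A)$. As $T$ is onto, this gives \eqref{eq:main}.

To see that $T$ is affine, let $w=(1-\lambda)x+\lambda z$ with $0\le\lambda\le1$. The convex set $F^{-1}([T(x),T(z)])$ contains $x$ and $z$, and hence $w$. So $T(w)$ lies on the segment $[T(x),T(z)]$. Its distance from $T(x)$ is $\norm{w-x}=\lambda\norm{T(z)-T(x)}$, whence $T(w)=(1-\lambda)T(x)+\lambda T(z)$.

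Finally, $T$ and $T^{-1}$ are continuous, so \eqref{eq:main} gives $F(\cK(X))=\cK(Y)$.
\end{proof}

The restriction on $s$ in Proposition~\ref{prop:parallel} now disappears, and we recover \cite[Theorem~4.4]{CHLZ2026}.

\begin{corollary}[Preservation of all parallel bodies]
The identity $F(A\oplus sB_X)=F(A)\oplus sB_Y$ holds for all $A\in\cC(X)$ and $s\ge0$.
\end{corollary}

\begin{proof}
The linear part of $T$ maps $B_X$ onto $B_Y$, so $T[A+sB_X]=T[A]+sB_Y$. Take closures and apply \eqref{eq:main}.
\end{proof}

\end{document}
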